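\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\KK}{{\mathbb K}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\QUE}{\operatorname{QUE}}
\newcommand{\LBA}{\operatorname{LBA}}
\newcommand{\UE}{\underline{\operatorname{UE}}}
\newcommand{\cp}{{\operatorname{cP}}}
\newcommand{\ul}{\underline}

\begin{document}

\title{On the inversion of quantization functors by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof that every quantization morphism induces an equivalence between Lie bialgebras over $\KK[[\hbar]]$ and quantized universal enveloping (QUE) algebras. The inverse is computed by iteration on the structure maps of a single algebra. Once the quantization parameter is separated from $\hbar$, an elementary congruence shows that the iterates satisfy the classical axioms. Only the naturality of the quantization is used. The method also applies to the Yang-Baxter equation, to quasitriangular QUE algebras, and to the corresponding morphism of props.
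\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field of characteristic zero. A QUE algebra is a topologically free Hopf algebra over $\KK[[\hbar]]$ whose reduction modulo $\hbar$ is an enveloping algebra (see \cite{Dr1}). A quantization morphism is a set of universal formulas turning the enveloping algebra of a Lie bialgebra into a QUE algebra. The dequantization theorem says that any such formulas give an equivalence between topologically free Lie bialgebras over $\KK[[\hbar]]$ and QUE algebras.

Dequantization amounts to solving an equation. If $x$ is the tuple of structure maps of a co-Poisson enveloping algebra, its quantization has structure maps of the form $x+\hbar P_\hbar(x)$. Given the structure maps $y$ of a QUE algebra, we must solve $x+\hbar P_\hbar(x)=y$, and it is natural to iterate $x\mapsto y-\hbar P_\hbar(x)$. The difficulty is to show that the iterates satisfy the classical axioms, without which $P_\hbar(x)$ is not even defined.

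Our proof rests on giving the quantization parameter a name of its own, $t$. The axioms form a system $F_t=0$, which is classical for $t=0$ and quantum for $t=\hbar$. If $x$ solves the problem modulo $\hbar^n$, then
$$
z(t)=y-\hbar P_\hbar(x)+tP_t(x)
$$
joins the next iterate $z(0)$ to $y=z(\hbar)$. The series $F_t(z(t))$ is divisible by $\hbar^n$, so its values at $0$ and at $\hbar$ agree modulo $\hbar^{n+1}$. The value at $\hbar$ is zero. Hence the next iterate is classical modulo $\hbar^{n+1}$. The same congruence shows that the quantization functor is full.

The theorem was first proved by Etingof and Kazhdan \cite{EK2} for the functors of \cite{EK1}, using the Grothendieck-Teichm\"uller semigroup. A geometric construction for conilpotent Lie bialgebras is given in \cite{Ka}. Arbitrary quantization morphisms were treated by Enriquez and Etingof (\cite{EE}, Theorem 4.1), whose proof is the simplest earlier one known to us and the closest to ours. They construct a classical and a quantum prop, complete them, compare them by Hensel's lemma, and then identify the continuous modules over each. Our argument is also of Hensel type, but it takes place on one algebra at a time. Free props, torsion ideals, completed props and their modules drop out, and the theorem is obtained for every natural quantization, whether or not it comes from a prop morphism.

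We take from \cite{EE} the use of $(\Delta-\Delta^\op)/\hbar$ as an extra structure map, and the convergence argument in Lemma \ref{MM}. The iteration itself is mentioned in \cite{EE}, Section 3, for the Yang-Baxter equation, after invertibility has been proved. Lifting from $\hbar^n$ to $\hbar^{n+1}$ is the usual procedure of deformation theory \cite{Sch}. The new step is the use of two parameters to show that the lifting is unobstructed.

The proof of the theorem is contained in Sections \ref{formalism} and \ref{que}. The other sections recover from the same argument the dequantization results of \cite{EE} for the Yang-Baxter equation and for quasitriangular QUE algebras, and the isomorphism of props. The existence of quantization morphisms (\cite{EK1,EK2}) is neither used nor reproved.

\section{The formalism of equations with a parameter}\label{formalism}

\subsection{A congruence}

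A $\KK[[\hbar]]$-module $M$ is {\it complete} if $M=\varprojlim M/\hbar^nM$. A series $f\in M[[t]]$ then has a value $f(\hbar)\in M$.

\begin{lemma}\label{key}
If $f\in M[[t]]$ vanishes modulo $\hbar^n$, then $f(\hbar)\equiv f(0)$ modulo $\hbar^{n+1}$.
\end{lemma}

{\em Proof.} Write $f=\hbar^n\sum_kg_kt^k$. Then $f(\hbar)-f(0)=\hbar^{n+1}\sum_{k\geq1}\hbar^{k-1}g_k$. \hfill\qed\medskip

\subsection{The inversion result}\label{setup}

Let $E,E'$ be complete modules. Let $F_t(x)$ be a finite sum of terms $t^aB(x,\ldots,x)$, where $B:E^d\to E'$ is $\KK[[\hbar]]$-multilinear and $a,d\geq0$. One can evaluate $F_t$ on $E[[t]]$. This commutes with reduction modulo $\hbar^n$ and with the substitutions $t=0$ and $t=\hbar$.

Fix $y\in E$ such that $F_\hbar(y)=0$. For $n\geq1$, set
$$
X_n=\{x\in E/\hbar^nE\ |\ F_0(x)=0,\ x\equiv y \bmod\hbar\}.
$$
Assume that we are given maps $Q_t:X_n\to(E/\hbar^nE)[[t]]$ such that:

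(a) $Q_t(x)=x+tP_t(x)$ for some series $P_t(x)$;

(b) $F_t(Q_t(x))=0$;

(c) $Q_t$ commutes with the reductions $X_{n+1}\to X_n$.

\noindent By (c), $Q_t$ is also defined on $\varprojlim X_n=\{x\in E\ |\ F_0(x)=0,\ x\equiv y\bmod\hbar\}$.

\begin{prop}\label{inversion}
There is a unique $x\in\varprojlim X_n$ such that $Q_\hbar(x)=y$.
\end{prop}

{\em Proof.} We show by induction that there is a unique $x_n\in X_n$ with $Q_\hbar(x_n)\equiv y$ modulo $\hbar^n$. These elements are then compatible, and $x$ is their limit. For $n=1$, take $x_1=y\bmod\hbar$.

Given $x_n$, choose any lift $p(t)\in E[[t]]$ of $P_t(x_n)$, and set
$$
z(t)=y-\hbar p(\hbar)+tp(t).
$$
Then $z(\hbar)=y$. The induction hypothesis says that $z(0)\equiv x_n$ modulo $\hbar^n$, so $z(t)\equiv Q_t(x_n)$ modulo $\hbar^n$. By (b), the series $F_t(z(t))$ vanishes modulo $\hbar^n$. Lemma \ref{key} gives
$$
F_0(z(0))\equiv F_\hbar(y)=0 \mod\hbar^{n+1}.
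$$
So the class $x_{n+1}$ of $z(0)$ modulo $\hbar^{n+1}$ belongs to $X_{n+1}$ and lifts $x_n$.

Any solution in $X_{n+1}$ lifts $x_n$, by uniqueness. If $x'\in X_{n+1}$ is any lift of $x_n$, then (c) gives $Q_\hbar(x')\equiv x'+\hbar p(\hbar)$ modulo $\hbar^{n+1}$. This is congruent to $y$ if and only if $x'=x_{n+1}$. \hfill\qed\medskip

\section{Dequantization of solutions of QYBE}

Let $A$ be a topologically free $\KK[[\hbar]]$-algebra; tensor products are always completed. Take $E=A^{\otimes2}$, $E'=A^{\otimes3}$ and
\begin{equation}\label{YB}
F_t(\rho)=\CYB(\rho)+t(\rho^{12}\rho^{13}\rho^{23}-\rho^{23}\rho^{13}\rho^{12}),
\end{equation}
where $\CYB(\rho)=[\rho^{12},\rho^{13}]+[\rho^{12},\rho^{23}]+[\rho^{13},\rho^{23}]$. Then $F_0(\rho)=0$ is the classical Yang-Baxter equation (CYBE), and $F_\hbar(\rho)=0$ is the quantum equation (QYBE) for $1+\hbar\rho$.

A universal quantization of solutions of CYBE is a series $Q_t(r)=r+O(t)$, whose coefficients are polynomial expressions in $r$ and the product, and for which $F_t(Q_t(r))=0$ follows formally from $\CYB(r)=0$. Applied in the algebras $A/\hbar^nA$, it satisfies (a)--(c). Proposition \ref{inversion} gives:

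\begin{cor}
The map $r\mapsto1+\hbar Q_\hbar(r)$ is a bijection from the solutions of CYBE in $A^{\otimes2}$ to the solutions of QYBE in $1+\hbar A^{\otimes2}$.
\end{cor}

\section{Dequantization of QUE algebras}\label{que}

Set $R_n=\KK[\hbar]/(\hbar^n)$ and $R_\infty=\KK[[\hbar]]$. Over $R_\infty$, ``free'' means topologically free, and enveloping algebras are $\hbar$-adically completed.

\subsection{The equations}

Let $H$ be a free $R_n$-module. Consider tuples $x=(m,\eta,\Delta,\eps,\delta)$ of maps $H^{\otimes p}\to H^{\otimes q}$, with $(p,q)=(2,1)$, $(0,1)$, $(1,2)$, $(1,0)$, $(1,2)$. We denote by $F_t(x)=0$ the system formed by the bialgebra axioms for $(m,\eta,\Delta,\eps)$ and the equations
\begin{gather}
\Delta-\Delta^\op=t\delta, \label{e1}\\
\delta+\delta^\op=0,\quad \delta\eta=0,\quad(\eps\otimes\id)\delta=0,\quad(1+\sigma+\sigma^2)(\delta\otimes\id)\delta=0,\label{e2}\\
(\Delta\otimes\id)\delta=(\id\otimes\delta)\Delta+\tau(\delta\otimes\id)\Delta,\label{e3}\\
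\delta(ab)=\delta(a)\Delta(b)+\Delta^\op(a)\delta(b).\label{e4}
\end{gather}
Here $\sigma$ permutes the three factors cyclically and $\tau$ exchanges the last two. The system $F_0(x)=0$ is the definition of a co-Poisson bialgebra.

\begin{lemma}\label{divide}
If multiplication by $t$ is injective, then (\ref{e2})--(\ref{e4}) follow from the bialgebra axioms and (\ref{e1}).
\end{lemma}

{\em Proof.} In any bialgebra, (\ref{e2})--(\ref{e4}) hold with $\Delta-\Delta^\op$ in place of $\delta$. Indeed, (\ref{e2}) is the usual statement on the cocommutator, and (\ref{e4}) follows from the multiplicativity of $\Delta$. Both sides of (\ref{e3}) send $a$ to $a_{(1)}\otimes a_{(2)}\otimes a_{(3)}-a_{(2)}\otimes a_{(3)}\otimes a_{(1)}$. Now divide by $t$ or $t^2$. \hfill\qed\medskip

A bialgebra deformation of a Hopf algebra has an antipode, since $\id$ is convolution invertible modulo $\hbar$. So a QUE algebra is the same as a free $R_\infty$-module with a solution of $F_\hbar(y)=0$, whose reduction modulo $\hbar$ is an enveloping bialgebra. Morphisms of QUE algebras intertwine all five maps, by (\ref{e1}). We denote this category by $\QUE$.

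\subsection{Enveloping algebras}

For $1\leq n\leq\infty$, let $\cC_n$ be the category of free co-Poisson bialgebras over $R_n$ whose reduction modulo $\hbar$ is an enveloping bialgebra. The next lemma is a standard form of the Milnor-Moore theorem (\cite{MM,Dr1,Dr2}). As we need it over each $R_n$, we include the proof by the Eulerian idempotent (see \cite{Lo}).

\begin{lemma}\label{MM}
The functor $\G\mapsto U(\G)$ is an equivalence from the category of Lie bialgebras over $R_n$, free as modules, to $\cC_n$.
\end{lemma}

{\em Proof.} Let $H\in\cC_n$, with $H/\hbar H=U(\G_0)$. Set $\bar\Delta^{(k)}=(\id-\eta\eps)^{\otimes k}\Delta^{(k)}$, where $\Delta^{(k)}:H\to H^{\otimes k}$ is the iterated coproduct. Modulo $\hbar$, each element is killed by $\bar\Delta^{(k)}$ for large $k$. Since
\begin{equation}\label{iter}
\bar\Delta^{(k+l-1)}=(\bar\Delta^{(l)}\otimes\id^{\otimes(k-1)})\bar\Delta^{(k)},
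\end{equation}
the same holds modulo each power of $\hbar$. Hence any unital linear map from $H$ to a complete algebra has a pointwise convergent convolution logarithm.

The map $e=\log(\id)$ is the identity on $\G=\Prim(H)$. The algebra maps $i_1(a)=a\otimes1$ and $i_2(a)=1\otimes a$ have convolution product $\Delta$, and they commute because $H$ is cocommutative. Thus
$$
\Delta e=\log\Delta=\log i_1+\log i_2=i_1e+i_2e,
$$
and $e$ is a projector onto $\G$. So $\G$ is a direct summand of $H$, hence free, and $\G/\hbar\G=\Prim(U(\G_0))=\G_0$. By the PBW theorem, $U(\G)\to H$ is a map of free modules which is bijective modulo $\hbar$. It is therefore bijective. For any Lie algebra $\G'$, free as a module, the inclusion $\G'\subset\Prim(U(\G'))$ is likewise bijective modulo $\hbar$, hence an equality.

By (\ref{e3}) and antisymmetry, $\delta(\G)\subset\G\otimes\G$, and by (\ref{e2}) and (\ref{e4}) this is a Lie bialgebra structure. Conversely, the cobracket of a Lie bialgebra, being a cocycle, extends uniquely to a derivation $\delta$ along $\Delta$. Each remaining axiom says that a certain derivation vanishes (for the co-Jacobi identity, use (\ref{e3}) and antisymmetry), so it can be checked on $\G$. Finally, morphisms of bialgebras preserve primitive elements and are determined by their restriction to them. \hfill\qed\medskip

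\subsection{Quantization morphisms}\label{qm}

In \cite{EE}, a quantization morphism is a prop morphism $\ul\QUE\to\UE_\cp[[\hbar]]$ which sends each of $m,\eta,\Delta,\eps,\delta$ to its namesake modulo $\hbar$. Of $\ul\QUE$ we only need to know that these five elements satisfy the bialgebra axioms and (\ref{e1}) with $t=\hbar$.

The prop $\UE_\cp$ consists of the universal operations on enveloping algebras of Lie bialgebras. We take it in the explicit form $S(\ul\LBA)$ (\cite{EE}, Section 6.4; see also \cite{EK2,EH}). An operation is then a family of maps $S^{k_1}(\G)\otimes\cdots\otimes S^{k_p}(\G)\to S(\G)^{\otimes q}$, each of which is a finite $\KK$-linear combination of compositions of brackets, cobrackets and permutations. It acts on $U(\G)$ through the symmetrization isomorphism. By Lemma \ref{MM}, it acts on every object of every $\cC_n$, compatibly with morphisms and with reduction.

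A quantization morphism thus gives five power series with coefficients in $\UE_\cp$. We rename their variable $t$ and evaluate their coefficients on $(H,x)\in\cC_n$. The result is a tuple $Q_t(x)$ of power series in $t$, whose coefficients are $R_n$-linear maps $H^{\otimes p}\to H^{\otimes q}$, such that:

(Q1) $Q_0(x)=x$;

(Q2) $F_t(Q_t(x))=0$ (by Lemma \ref{divide}, since $t$ is an indeterminate);

(Q3) $Q_t$ commutes with the reductions $\cC_{n+1}\to\cC_n$, and each morphism $(H,x)\to(H',x')$ of $\cC_n$ intertwines $Q_t(x)$ and $Q_t(x')$.

We call any rule satisfying (Q1)--(Q3) for all finite $n$ a {\it natural quantization}. It extends to $\cC_\infty$ by passage to the limit, and induces the functor
$$
\widehat Q:\cC_\infty\to\QUE,\qquad(H,x)\mapsto(H,Q_\hbar(x)),\qquad\varphi\mapsto\varphi.
$$
For a quantization morphism, $\G\mapsto\widehat Q(U(\G))$ is the quantization functor of \cite{EE}.

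\subsection{The equivalence result}

\begin{prop}\label{iso}
For any natural quantization, $\widehat Q$ is an isomorphism of categories.
\end{prop}

{\em Proof.} Let $(A,y)$ be a QUE algebra. Let $E$ be the sum of the five modules $\Hom(A^{\otimes p},A^{\otimes q})$ containing the structure maps, and $E'$ the similar sum containing the equations. These modules are complete. Since $A$ is free, their reductions modulo $\hbar^n$ are the corresponding modules for $A/\hbar^nA$. Each $x\in X_n$ makes $A/\hbar^nA$ an object of $\cC_n$, so (Q1)--(Q3) give (a)--(c). By Proposition \ref{inversion}, there is a unique $x$ with $\widehat Q(A,x)=(A,y)$. So $\widehat Q$ is bijective on objects.

It is clearly faithful. Let $\varphi:\widehat Q(H,x)\to\widehat Q(H',x')$ be a morphism. Let $u(t)$ be one of the five components of $Q_t(x)$, and $u'(t)$ the same component of $Q_t(x')$. Set
$$
f(t)=\varphi^{\otimes q}\circ u(t)-u'(t)\circ\varphi^{\otimes p},
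$$
so that $f(\hbar)=0$. Assume that $\varphi$ intertwines $x$ and $x'$ modulo $\hbar^n$, which is vacuous for $n=0$. Then $f$ vanishes modulo $\hbar^n$ by (Q3), so $f(0)\equiv0$ modulo $\hbar^{n+1}$ by Lemma \ref{key}. By (Q1), this says that $\varphi$ intertwines $x$ and $x'$ modulo $\hbar^{n+1}$. By induction, $\varphi$ is a morphism of $\cC_\infty$. \hfill\qed\medskip

Combining this with Lemma \ref{MM}, we obtain the dequantization theorem.

\begin{thm}
Every natural quantization, and in particular every quantization morphism, induces an equivalence from the category of topologically free Lie bialgebras over $\KK[[\hbar]]$ to the category of QUE algebras over $\KK$.
\end{thm}

\section{Dequantization of QTQUE algebras}

For quasitriangular QUE (QTQUE) algebras, replace $\delta$ by an element $\rho\in H^{\otimes2}$, and set $R=1+t\rho$. The system $F_t=0$ now consists of the bialgebra axioms, the vanishing of (\ref{YB}), and
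\begin{gather*}
(\Delta\otimes\id)\rho=\rho^{13}+\rho^{23}+t\rho^{13}\rho^{23},\qquad
(\id\otimes\Delta)\rho=\rho^{13}+\rho^{12}+t\rho^{13}\rho^{12},\\
\Delta^\op(a)R=R\Delta(a),\qquad[\rho+\rho^{21}+t\rho^{21}\rho,\Delta(a)]=0.
\end{gather*}
When $t$ is $\hbar$ or an indeterminate, this system says exactly that $R$ is a quasitriangular structure. Indeed, such an $R$ satisfies the QYBE and $R^{21}R$ commutes with $\Delta(a)$, and we may divide by $t$. For $t=0$, it says that $H$ is cocommutative, that $\rho\in\Prim(H)^{\otimes2}$ solves the CYBE, and that $\rho+\rho^{21}$ is invariant.

Define $\cC_n$ using this system. By the proof of Lemma \ref{MM}, it is equivalent to the category of quasitriangular Lie bialgebras over $R_n$, free as modules. A quasitriangular quantization morphism (\cite{EE}, Section 5) gives a rule satisfying (Q1)--(Q3), as in Section \ref{qm}. The proof of Proposition \ref{iso} applies unchanged and gives:

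\begin{thm}
Every quasitriangular quantization morphism induces an equivalence from topologically free quasitriangular Lie bialgebras over $\KK[[\hbar]]$ to quasitriangular QUE algebras $(A,R)$ with $R\in1+\hbar A^{\otimes2}$.
\end{thm}

\section{The isomorphism result for props}

Proposition \ref{inversion} also applies to the generators of a prop. Here we use the presentations of $\ul\QUE$ and $\UE_\cp$ as completions (\cite{EE}, Section 4.2), and not the description of Section \ref{qm}.

Let $\ul B$ be the $\hbar$-adically complete, torsion-free prop generated by $y=(m,\eta,\Delta,\eps,\delta)$, subject to the bialgebra axioms and (\ref{e1}) with $t=\hbar$. Let $\ul C$ be the prop of co-Poisson bialgebras over $\KK$. Let $\ul B_N$ and $\ul C_N$ be their quotients by the closed ideals generated by the $\bar\Delta^{(k)}$, $k\geq N$. Set $\widehat B=\varprojlim\ul B_N$ and $\widehat C=\varprojlim\ul C_N$. We give $\widehat B$ and $\widehat C[[\hbar]]$ the inverse limits of the $\hbar$-adic topologies.

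\begin{prop}
A continuous prop morphism $\ul Q:\widehat B\to\widehat C[[\hbar]]$ over $\KK[[\hbar]]$, which sends each generator to its namesake modulo $\hbar$, is an isomorphism.
\end{prop}

{\em Proof.} Lemma \ref{divide} gives $F_\hbar(y)=0$ in $\ul B$, hence in $\ul B_N$. Let $E$ and $E'$ be the sums of the components of $\ul B_N$ containing the generators and the equations. If $x\in X_n$, then the map $\bar\Delta^{(N)}$ formed from $x$ vanishes modulo $\hbar$. By (\ref{iter}), $\bar\Delta^{(k)}$ vanishes modulo $\hbar^n$ for $k\geq nN$. So $x$ defines a morphism $\widehat C\to\ul C_{nN}\to\ul B_N/\hbar^n\ul B_N$. Applying it to the coefficients of $\ul Q(y)$, we get a series $Q_t(x)$ satisfying (a)--(c).

Proposition \ref{inversion} gives a unique solution of $Q_\hbar(x)=y$ for each $N$. By uniqueness these solutions are compatible. They define a continuous morphism $\ul D:\widehat C[[\hbar]]\to\widehat B$ with $\ul D\,\ul Q(y)=y$, whence $\ul D\,\ul Q=\id$. Then $\ul Q\,\ul D$ is an idempotent endomorphism of $\widehat C[[\hbar]]$. Modulo $\hbar$ it fixes the generators, so by continuity it is the identity modulo $\hbar$. It is therefore invertible, and so equal to the identity. \hfill\qed

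\end{document}
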